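\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,norelsize]{algorithm2e}
\usepackage{hyperref}

\title{Correcting orthology relations within a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\cut}{cut}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\begin{abstract}
An orthology relation estimated from sequence data can rarely be represented by an event-labelled gene tree, and finding a closest relation that can is NP-hard. For two types of event this is the Cograph Editing problem, for which the existence of a constant-factor approximation has remained open. We settle this question with a deterministic $O(n^4)$ algorithm called {\sc Tree-Fitting}. For any number of event types, it returns a gene tree that contradicts at most $144$ times as many pairs of genes as an optimal one. It certifies this by listing pairwise disjoint conflicts on at most seven genes each, so the distance of a relation from being treelike is determined, up to a constant factor, by local obstructions. We also give a constant-factor approximation for the case where the gene tree must be consistent with a given species tree. Unless $\mathrm P=\mathrm{NP}$, neither problem has a polynomial-time approximation scheme.
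\end{abstract}

\maketitle

\section{Introduction}

Two genes are orthologs if their lineages separated at a speciation, and paralogs if they separated at a duplication. Which pairs in a gene family are orthologous can be estimated directly from the sequences, and one would like to read the history of the family off such an estimate. For perfect data it is known how to do this. A gene tree whose interior vertices are labelled by events assigns to each pair of genes the event at their lowest common ancestor. The maps that arise in this way are the symbolic ultrametrics of B\"ocker and Dress \cite{BD98}, and for two types of event they correspond to cographs \cite{H13}.

Estimated relations contain errors and are seldom symbolic ultrametrics. The usual remedy is to alter as few pairs as possible so that they become one (see e.\,g.\,\cite{H15}). This is NP-hard \cite{LWGC12,HW15}, also when the result has to agree with a known species tree \cite{LDE16}. Hardness of correction was one of the reasons that led Huber and Scholz \cite{HS16} to represent orthology relations by level-1 networks, an approach developed further in \cite{HeS21,LSWH25}. The algorithms in those papers accept more relations than trees do, but they too require an exact fit. They leave open how to obtain a provably good history from noisy data, and how to tell how far such data are from being treelike.

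The guarantees known for this are weak. For two types of event, where the problem is called {\sc Cograph Editing}, there are approximation algorithms with ratio $O(\Delta)$ for graphs of maximum degree $\Delta$ \cite{NSS01} and with ratio $n$ for $n$ genes \cite{DLE17}. If the pairs carry arbitrary weights, a constant ratio is impossible under the Unique Games Conjecture \cite{DLE17}. Strong inapproximability results are also known for editing to many other classes with one forbidden induced subgraph \cite{BCKP18}. In 2026, Lafond and Sarrazin \cite{LS26} described it as ``widely open'' whether any of the cograph modification problems has a constant-factor approximation.

We show that {\sc Cograph Editing} does. Our algorithm {\sc Tree-Fitting} has ratio $144$ for any number of event types, and it tolerates missing data at a constant cost per missing pair (Theorem~\ref{thm:main}). Its analysis yields an approximate min--max theorem: the number of corrections that a relation needs is within a factor $144$ of the largest number of disjoint small conflicts that it contains (Corollary~\ref{cor:main}). A second algorithm, {\sc Species-Fitting}, has ratio $474$ when the gene tree must be consistent with a given species tree (Theorem~\ref{thm:species}). We have not optimized these constants, but they cannot be made arbitrarily close to $1$ unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

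{\sc Tree-Fitting} first erases a maximal family of disjoint small conflicts. In place of errors at unknown positions, this leaves gaps at known positions. The remaining data may still have large conflicts, and our main task is to show that some tree makes only a constant number of errors per gap. To construct it, we split the genes according to their relation to a pivot gene, treat the parts recursively, and arrange the resulting subtrees along the path from the root to the pivot. The difficulty is that the recursion can be deep, so that no gap may be charged at more than one level. We overcome this by keeping the leaf set of each subtree \emph{tight}, a form of vertex expansion. Tightness forces genes from the other parts to relate almost uniformly to the subtree, and it can be restored at every level without loss.

Several ingredients have precedents. The choice of a pivot by averaging over triples comes from correlation clustering and ranking \cite{ACN08,ZW09}, and recursion on the neighbours and non-neighbours of a vertex is used for exact modular decomposition \cite{DGM01}. Removing a maximal packing of small obstructions has been used for bipartite tournaments \cite{BJKR20} and for clustering \cite{V22}. Lemma~\ref{lem:digraph} adapts an argument of Chudnovsky, Seymour and Sullivan \cite{CSS08}. Constant ratios are also known for fitting real-valued ultrametrics with few disagreements \cite{CFLM22,CG23}. There the value of a pair prescribes the height of its lowest common ancestor, whereas here the same symbol can occur at every height.

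Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:erase} describes the conflicts that we erase. Tight sets are the subject of Section~\ref{sec:tight}, and in Section~\ref{sec:order} we order them along a path. Section~\ref{sec:fit} combines these tools to prove the main theorem. We treat species trees in Section~\ref{sec:species} and lower bounds in Section~\ref{sec:hard}, and end with open problems in Section~\ref{sec:conclusion}.

\section{Basic definitions and results}\label{sec:prelim}

Throughout, $X$ is a set of $n\geq1$ genes, $M$ is a finite set of at least two symbols, and $*$ is a symbol outside $M$. A \emph{pair} is a $2$-element set, and we write $xy$ for $\{x,y\}$. The length of a path or cycle is its number of edges. In running times, an arithmetic operation counts as one step; all numbers will have $O(n)$ bits.

\subsection{Symbolic dissimilarities and labelled trees}

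A \emph{partial symbolic dissimilarity} on $X$ is a map $\delta:\binom X2\to M\cup\{*\}$. A pair with value $*$ is a \emph{gap}, and all other pairs are \emph{known}. If there are no gaps, $\delta$ is a \emph{symbolic dissimilarity}. We write $\gap(\delta)$ for the number of gaps. For disjoint $Y,Z\subseteq X$, we write $\gap(Y)$ for the number of gaps inside $Y$ and $\gap(Y,Z)$ for the number between $Y$ and $Z$.

A \emph{phylogenetic tree} is a rooted tree in which each interior vertex has at least two children. A single leaf is allowed, and every vertex counts as an ancestor of itself. A \emph{labelled tree} $\cT=(T,t)$ on $X$ consists of a phylogenetic tree $T$ with leaf set $X$ and a map $t$ from its interior vertices to $M$. It induces the symbolic dissimilarity $\delta_\cT(xy)=t(\lca(x,y))$, where $\lca$ stands for lowest common ancestor. Adjacent vertices may have the same label, since contracting the edge between them does not change $\delta_\cT$.

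Let $a\in M$ and let $\cF$ be a nonempty family of labelled trees with disjoint leaf sets. We denote by $\langle a;\cF\rangle$ the labelled tree in which the roots of these trees are the children of a new root labelled $a$. If $\cF$ has only one member, then $\langle a;\cF\rangle$ is that member.

\begin{theorem}[\cite{BD98}]\label{thm:bd}
A symbolic dissimilarity $\delta$ is induced by a labelled tree if and only if
\begin{enumerate}
\item[(U1)] no three elements span pairs with three different values, and
\item[(U2)] no four elements $x,y,z,u$ satisfy $\delta(xy)=\delta(yz)=\delta(zu)\neq\delta(zx)=\delta(xu)=\delta(uy)$.
\end{enumerate}
\end{theorem}

Such maps are called \emph{symbolic ultrametrics}. For $M=\{0,1\}$, the conditions say that the pairs of value $1$ form a \emph{cograph}, that is, a graph with no induced path on four vertices.

\subsection{Errors and conflicts}

An \emph{error} of $\cT$ is a known pair $xy$ with $\delta_\cT(xy)\neq\delta(xy)$. Let $\err(\delta,\cT)$ be the number of errors, and let $\opt(\delta)$ be its minimum over all labelled trees on $X$. {\sc Symbolic Ultrametric Editing} asks for a tree attaining this minimum when $\delta$ has no gaps. {\sc Cograph Editing} is the case $M=\{0,1\}$.

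A \emph{conflict} is a set of known pairs that contains an error of every labelled tree on $X$. It is \emph{small} if it has at most $12$ pairs and these involve at most seven elements. If $\cC$ is a family of pairwise disjoint conflicts, then $|\cC|\leq\opt(\delta)$. Note that disjoint conflicts share no pair but may share elements of $X$.

\section{Removing local obstructions: The algorithm \textsc{Erase-Conflicts}}\label{sec:erase}

Let $\delta$ be a partial symbolic dissimilarity on $X$. For $p\in X$ and $a\in M\cup\{*\}$, put
\[
X_a(p)=\{x\in X\setminus\{p\}:\delta(px)=a\}.
\]
For $a\in M$ and $Z\subseteq X$, let $\Gamma_a(Z)$ be the graph on $Z$ whose edges are the known pairs with a value \emph{other than} $a$. Let $D_p$ be the digraph on $\bigcup_{a\in M}X_a(p)$ with an arc $(x,y)$ whenever $\delta(xy)=\delta(px)\neq\delta(py)$. We call $\delta$ \emph{locally treelike} if the following hold for all $p\in X$ and all distinct $a,b\in M$.
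\begin{enumerate}
\item[(P1)] If $x\in X_a(p)$ and $y\in X_b(p)$, then $\delta(xy)\in\{a,b,*\}$.
\item[(P2)] If $x$ and $x'$ are joined by a path of length at most $4$ in $\Gamma_a(X_a(p))$, and $y\in X_b(p)$ is such that $xy$ and $x'y$ are known, then $\delta(xy)=\delta(x'y)$.
\item[(P3)] $D_p$ has no directed cycle of length at most $4$.
\end{enumerate}

A violation of one of these properties is exhibited by a set of known pairs, which we call its \emph{witness}. For (P1), the witness consists of $px$, $py$ and $xy$. For (P2), it consists of the edges of the path, the pairs joining $p$ to the vertices of the path, and $py$, $xy$ and $x'y$. For (P3), it consists of the pairs along the cycle and the pairs joining $p$ to the vertices of the cycle.

\begin{lemma}\label{lem:witness}
Every witness is a small conflict.
\end{lemma}

\begin{proof}
The largest witnesses are those for (P2), with at most $4+5+3=12$ pairs on at most seven elements. Suppose that a labelled tree has no error in a witness. For $x\neq p$, put $v(x)=\lca(p,x)$, and call the subtree rooted at the child of $v(x)$ above $x$ the \emph{branch} of $x$. All vertices $v(x)$ lie on the path from the root to $p$. If $x$ and $y$ lie in the same branch, then $v(x)=v(y)$. Otherwise $\lca(x,y)$ is the higher of $v(x)$ and $v(y)$.

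In the case of (P1), the vertices $v(x)$ and $v(y)$ have the different labels $a$ and $b$. So $\lca(x,y)$ is one of them and $\delta(xy)\in\{a,b\}$. In the case of (P2), consecutive vertices of the path lie in the same branch, since otherwise their pair would have value $a$. Thus $x$ and $x'$ share a branch, which does not contain $y$. Hence $\lca(x,y)=\lca(x',y)$ and $\delta(xy)=\delta(x'y)$. In the case of (P3), each arc $(x,y)$ of the cycle forces $v(x)$ to lie strictly above $v(y)$. Each case gives a contradiction.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{Erase-Conflicts}}
\KwIn{A partial symbolic dissimilarity $\delta$ on $X$.}
\KwOut{A locally treelike $\delta'$ and a family $\cC$ of conflicts of $\delta$.}
set $\delta'=\delta$ and $\cC=\emptyset$\;
\While{$\delta'$ violates one of \emph{(P1)--(P3)}}{
add the witness of one violation to $\cC$\;
set $\delta'$ to $*$ on all pairs of that witness\;
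}
\Return{$\delta'$ and $\cC$}\;
\end{algorithm}

\begin{proposition}\label{prop:erase}
\textsc{Erase-Conflicts} can be run in time $O(n^4)$. The members of $\cC$ are pairwise disjoint small conflicts of $\delta$, and $\delta'$ arises from $\delta$ by turning at most $12|\cC|$ pairs into gaps.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:witness}, as an erased pair is in no later witness. For the first, consider each ordered pair $(p,y)$ in turn. Erase all violations of (P1) with this $p$ and $y$, then those of (P2), and then those of (P3) whose cycle passes through $y$. Each search for a violation takes time $O(n^2)$. Indeed, for (P2) it suffices to run, in each graph $\Gamma_a(X_a(p))$, a breadth-first search from the set of vertices $x$ with $\delta'(xy)=a$. For (P3), a breadth-first search from $y$ in $D_p$ suffices. Erasing pairs creates no new violation, so $(p,y)$ need not be revisited. There are $O(n^2)$ unsuccessful searches and at most $\binom n2$ successful ones.
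\end{proof}

It would not be enough to erase the violations of (U1) and (U2). Consider the graph formed by $k$ paths $x_i,u,y_i,v,z_i$, $1\leq i\leq k$, that share only $u$ and $v$. Each induced path on four vertices contains both $u$ and $v$, so erasing the single pair $uv$ hides all of them. Yet $\{x_i,u,y_i,v,z_i\}$ fails to induce a cograph whether or not $uv$ is made an edge, so at least $k$ corrections are needed.

\section{Tight sets and coherent sets}\label{sec:tight}

In a labelled tree, two different branches are related by a single symbol. We now introduce a condition under which this remains approximately true in the presence of gaps.

Let $a\in M$. A nonempty set $Z\subseteq X$ is \emph{$a$-tight} if
\[
\min\{|P|,|Q|\}\leq|Z\setminus(P\cup Q)|
\]
for any two disjoint sets $P,Q\subseteq Z$ that are not joined by a path of length at most $4$ in $\Gamma_a(Z)$. Singletons are $a$-tight for every $a$. Larger tight sets will be obtained from the following lemma.

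\begin{lemma}\label{lem:glue}
Let $K\subseteq Z\subseteq X$, where $Z\neq\emptyset$ and any two elements of $K$ have distance at most $4$ in $\Gamma_a(Z)$. Suppose that $Z\setminus K$ is covered by pairwise disjoint $a$-tight sets $Y_1,\dots,Y_k\subseteq Z$ with $|Y_i\setminus K|\leq|Y_i|/3$ for all $i$. Then $Z$ is $a$-tight.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be as in the definition, and put $R=Z\setminus(P\cup Q)$. The sets $P$ and $Q$ cannot both meet $K$, so we may assume that $Q\cap K=\emptyset$. Then $Q$ is covered by the sets $Y_i$, and $|Q\cap Y_i|\leq|Y_i|/3$.

We claim that $|Q\cap Y_i|\leq|R\cap Y_i|$ for each $i$. If $|Q\cap Y_i|\leq|P\cap Y_i|$, this follows from the tightness of $Y_i$. Otherwise each of $P$ and $Q$ contains at most a third of $Y_i$. Then $R$ contains at least a third of $Y_i$, and the claim holds again. Summing over $i$ gives $|Q|\leq|R|$.
\end{proof}

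Call two disjoint nonempty sets $Y,Z\subseteq X$ \emph{coherent} if there are distinct $a,b\in M$ such that the matrix $(\delta(yz))_{y\in Y,z\in Z}$ has the following two properties. All its entries lie in $\{a,b,*\}$, and in each row and each column at least one of $a$ and $b$ occurs no more often than $*$.

\begin{lemma}\label{lem:coherent}
Suppose that $\delta$ is locally treelike, $p\in X$, and $a,b\in M$ are distinct. If $Y\subseteq X_a(p)$ is $a$-tight and $Z\subseteq X_b(p)$ is $b$-tight, then $Y$ and $Z$ are coherent with respect to $a$ and $b$.
\end{lemma}

\begin{proof}
By (P1), all entries lie in $\{a,b,*\}$. Fix $z\in Z$, and let $P$ and $Q$ be the sets of $y\in Y$ with $\delta(yz)=a$ and $\delta(yz)=b$, respectively. By (P2), no path of length at most $4$ in $\Gamma_a(Y)$ joins $P$ to $Q$. The tightness of $Y$ now gives the condition for column $z$. The rows are treated symmetrically.
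\end{proof}

The values between two coherent sets are well predicted by a single random pair.

\begin{lemma}\label{lem:sample}
Let $Y$ and $Z$ be coherent, and choose $y'\in Y$ and $z'\in Z$ independently and uniformly. Then the expected number of known pairs $yz$ with $y\in Y$, $z\in Z$ and $\delta(yz)\neq\delta(y'z')$ is at most $6\gap(Y,Z)$.
\end{lemma}

\begin{proof}
Consider a row or column in which $a$, $b$ and $*$ occur in proportions $\alpha$, $\beta$ and $\gamma$, and draw two of its entries independently. The probability that the first is known and the second differs from it is
\[
\alpha(1-\alpha)+\beta(1-\beta)=2\alpha\beta+(\alpha+\beta)\gamma\leq2\min\{\alpha,\beta\}+\gamma\leq3\gamma .
\]
Now choose $y\in Y$ and $z\in Z$ uniformly too, with all four choices independent. If $yz$ is known and $\delta(yz)\neq\delta(y'z')$, then either $yz$ is known and $\delta(yz)\neq\delta(y'z)$, or $y'z$ is known and $\delta(y'z)\neq\delta(y'z')$. Averaging the displayed bound over the columns and over the rows shows that each of these two events has probability at most $3\gap(Y,Z)/(|Y||Z|)$. Multiplying their sum by $|Y||Z|$ proves the lemma.
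\end{proof}

\section{Ordering tight sets: The algorithm \textsc{Order-Branches}}\label{sec:order}

We next arrange a family of tight sets along the path from the root to a leaf $p$. To do so, we first order their elements by means of $D_p$.

Let $D$ be a digraph whose vertex set is partitioned into \emph{classes}, with no arc inside a class. A \emph{hole} is a pair of non-adjacent vertices from different classes. Given a linear order of the vertices, an arc is \emph{backward} if its head precedes its tail. The next lemma is known when the classes are singletons \cite{CSS08} and when there are two classes \cite{BJKR20}. Our proof follows the double counting in those papers.

\begin{lemma}\label{lem:digraph}
If $D$ has no directed cycle of length at most $4$, then its vertices have a linear order with at most as many backward arcs as $D$ has holes. If $D$ has $m$ vertices and $q$ pairs of vertices from different classes, such an order can be found in time $O(m^2(m+q))$.
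\end{lemma}

\begin{proof}
We use induction on $m$, the case $m\leq1$ being trivial. A vertex without out-neighbours can be placed last, so assume that there is none. For a vertex $x$, let $R(x)$ consist of the out-neighbours of $x$ and of those vertices in the class of $x$ that are reachable from $x$ by a directed path of length $2$. Then $R(x)$ is nonempty and does not contain $x$. As $D$ has no closed directed walk of length between $1$ and $4$, the relation $z\in R(x)$ implies $x\notin R(z)$.

Let $f(x)$ be the number of arcs $(z,w)$ with $z\in R(x)$ and $w\notin R(x)$, and let $h(x)$ be the number of holes with exactly one vertex in $R(x)$. We claim that $xw$ is a hole whenever $(z,w)$ is counted by $f(x)$. There is a directed walk of length $2$ or $3$ from $x$ to $w$, so $w\neq x$ and $(w,x)$ is not an arc. Nor is $(x,w)$ an arc, because $w\notin R(x)$. If $w$ were in the class of $x$, then $z$ would not be. In that case $(x,z)$ would be an arc, and $w$ would lie in $R(x)$. This proves the claim.

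Since $w\in R(z)$ and $x\notin R(z)$, the hole $xw$ is counted by $h(z)$. Moreover, $z$ and this hole determine the triple $(x,z,w)$. Hence $\sum_xf(x)\leq\sum_zh(z)$, and some $x$ has $f(x)\leq h(x)$. Order $R(x)$ and its complement by induction, and put the complement first. Exactly $f(x)$ backward arcs run between the two parts and exactly $h(x)$ holes lie between them, which completes the induction.

For one vertex $x$, we can compute $R(x)$, $f(x)$ and $h(x)$ in time $O(m+q)$. The recursion makes fewer than $m$ splits, and the time bound follows.
\end{proof}

Suppose now that $\delta$ is locally treelike and $p\in X$. Let $\cY$ be a family of pairwise disjoint sets such that each $Y\in\cY$ is an $a_Y$-tight subset of $X_{a_Y}(p)$ for some $a_Y\in M$. Call a pair $yz$ \emph{mixed} if $y\in Y$ and $z\in Z$ for some $Y,Z\in\cY$ with $a_Y\neq a_Z$. A linear order of $\cY$ \emph{predicts} for this pair the value $a_Y$ if $Y$ precedes $Z$, and $a_Z$ otherwise. The \emph{cost} of the order is the number of known mixed pairs that it predicts wrongly.

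\begin{algorithm}[ht]
\caption{\textsc{Order-Branches}}
\KwIn{A locally treelike $\delta$, an element $p$, and a family $\cY$ as above.}
\KwOut{A linear order of $\cY$.}
apply Lemma~\ref{lem:digraph} to the subdigraph of $D_p$ induced by $\bigcup\cY$, with classes given by the sets $X_a(p)$, to obtain an order $\prec$\;
\ForEach{$Y\in\cY$}{
fix a representative $r_Y\in Y$ that minimizes the expected cost of ordering $\cY$ by the $\prec$-order of the representatives, where those not yet fixed are independent and uniform\;
}
\Return{$\cY$, ordered by the $\prec$-order of the representatives}\;
\end{algorithm}

\begin{proposition}\label{prop:order}
Suppose that there are $q$ mixed pairs, of which $g$ are gaps. Then \textsc{Order-Branches} returns an order of cost at most $7g$, in time $O(n^2(n+q))$.
\end{proposition}

\begin{proof}
By (P1), the holes of the digraph in line 1 are exactly the mixed gaps. By (P3), Lemma~\ref{lem:digraph} applies, so $\prec$ has at most $g$ backward arcs.

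Choose all representatives independently and uniformly, and consider $Y,Z\in\cY$ with $a_Y\neq a_Z$. Suppose that a known pair $yz$ between them is predicted wrongly. Then either $\delta(yz)\neq\delta(r_Yr_Z)$, or $r_Yr_Z$ is itself known and predicted wrongly. By Lemma~\ref{lem:sample}, the first case accounts for at most $6\gap(Y,Z)$ pairs in expectation. In the second case, $r_Y$ and $r_Z$ are joined by a backward arc. If $k$ backward arcs run between $Y$ and $Z$, this happens with probability $k/(|Y||Z|)$, and so it accounts for at most $k$ pairs in expectation. Thus the expected cost is at most $6g+g$. Line 3 never increases the conditional expectation, so the final cost is at most $7g$.

The contribution of $Y$ and $Z$ to the cost depends only on which of them comes first. We tabulate these contributions and, for each element $y$ and each $Z\in\cY$, the number of elements of $Z$ that precede $y$. Lines 2 and 3 then take time $O(n^3)$ altogether.
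\end{proof}

\section{Constructing labelled trees: The algorithm \textsc{Tree-Fitting}}\label{sec:fit}

Until Theorem~\ref{thm:main}, we assume that $\delta$ is locally treelike. For a nonempty set $W\subseteq X$ and $c\in M$, a \emph{$c$-forest} on $W$ is a family $\cF$ of labelled trees whose leaf sets are $c$-tight and partition $W$. The \emph{errors} of $\cF$ are the errors of $\langle c;\cF\rangle$ on pairs inside $W$. We shall construct $c$-forests recursively.

For a \emph{pivot} $p\in W$ and $a\in M\cup\{*\}$, put $W_a=W\cap X_a(p)$. The elements of $W_*$ have no known relation to $p$, and we shall try to place them next to $p$ in the tree. To weigh the cost of this, we use two quantities:
\begin{itemize}
\item $\mis(p)$ is the number of known pairs $zw$ with $z\in W_*$, $w\in\bigcup_{a\in M}W_a$ and $\delta(zw)\neq\delta(pw)$;
\item $\cut(p)$ is the number of gaps between sets $W_a$ and $W_b$ with $a,b\in M$ distinct.
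\end{itemize}

\begin{lemma}\label{lem:pivot}
Some $p\in W$ satisfies $\mis(p)\leq2\cut(p)$.
\end{lemma}

\begin{proof}
Consider the $3$-subsets of $W$ that span one gap and two known pairs with different values. Then $\mis(p)$ counts those in which $p$ belongs to the gap, and $\cut(p)$ counts those in which $p$ is the third element. Hence $\sum_p\mis(p)=2\sum_p\cut(p)$.
\end{proof}

The recursion is given in Algorithm~\ref{alg:forest}, where a call on the empty set is understood to return the empty family. Subtrees that are poorly connected to the pivot are left out of its tree and passed up separately. This is what preserves tightness.

\begin{algorithm}[ht]
\caption{\textsc{Grow-Forest}$(W,c)$}\label{alg:forest}
\KwIn{A locally treelike $\delta$, a nonempty set $W\subseteq X$, and $c\in M$.}
\KwOut{A $c$-forest on $W$.}
choose $p\in W$ with $\mis(p)\leq2\cut(p)$\;
set $\cF_a=\textsc{Grow-Forest}(W_a,a)$ for all $a\in M$, and $\cF_*=\textsc{Grow-Forest}(W_*,c)$\;
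let $B$ be the set of elements at distance at most $2$ from $p$ in $\Gamma_c(W)$\;
call a tree in $\cF_c\cup\cF_*$ \emph{loose} if its leaf set $Y$ satisfies $|Y\setminus B|>|Y|/3$, and call all other trees from line 2 \emph{attached}\;
apply \textsc{Order-Branches} to the leaf sets of the attached trees in $\bigcup_{a\in M}\cF_a$, and list these trees in the resulting order as $\cT_1,\dots,\cT_k$, where $\cT_i\in\cF_{a_i}$\;
set $\cT=\langle c;\cF'\rangle$, where $\cF'$ consists of the leaf $p$ and the attached trees in $\cF_*$\;
\For{$i=k,k-1,\dots,1$}{
set $\cT=\langle a_i;\{\cT_i,\cT\}\rangle$\;
}
\Return{$\cT$ together with all loose trees}\;
\end{algorithm}

For example, let $M=\{0,1\}$, $c=0$ and $W=\{p,w,x,y,z\}$. Let $pw$, $wx$ and $xy$ have value $1$, let $wy$ be a gap, and let all other pairs have value $0$. With pivot $p$, line 2 yields a tree on $\{w\}$ in $\cF_1$ and trees on $\{x,y\}$ and $\{z\}$ in $\cF_0$. As $B=\{p,w,x\}$, the last two are loose. The output has leaf sets $\{p,w\}$, $\{x,y\}$ and $\{z\}$. Its only error is $wx$, which the proof below charges to the gap $wy$.

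\begin{theorem}\label{thm:forest}
If $\delta$ is locally treelike, then $\textsc{Grow-Forest}(W,c)$ returns a $c$-forest on $W$ with at most $11\gap(W)$ errors.
\end{theorem}

\begin{proof}
We use induction on $|W|$, the case $|W|=1$ being trivial. By induction, each nonempty $\cF_a$ with $a\in M$ is an $a$-forest, and $\cF_*$ is empty or a $c$-forest. In particular, the input in line 5 is valid. Put
\[
N=\bigcup_{a\in M\setminus\{c\}}W_a .
\]
This is the neighbourhood of $p$ in $\Gamma_c(W)$. Consequently,
\begin{equation}\label{eq:far}
\delta(yw)\in\{c,*\}\qquad\text{for all }y\in W\setminus B\text{ and }w\in N .
\end{equation}

We first show that the output $\cF$ is a $c$-forest. The leaf sets of the loose trees are $c$-tight by induction. Let $Z$ be the leaf set of the final tree $\cT$, and put $K=Z\cap B$. Since $Z$ contains $\{p\}\cup N$, every element of $K$ has distance at most $2$ from $p$ in $\Gamma_c(Z)$. The set $Z\setminus K$ is covered by the leaf sets of the attached trees in $\cF_c\cup\cF_*$. Each of these is $c$-tight and has at most a third of its elements outside $K$. By Lemma~\ref{lem:glue}, $Z$ is $c$-tight.

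Now let $\tau$ be the symbolic dissimilarity induced by $\langle c;\cF\rangle$. If $x\in W_a$ with $a\in M$, then $\tau(px)=a$, whether the tree containing $x$ is attached or loose. So no error contains $p$. The remaining pairs are of three kinds.

\smallskip
\emph{(i) Pairs inside one set $W_a$, $a\in M\cup\{*\}$.} For $a\in M$, leaves of two different trees of $\cF_a$ receive the value $a$ under $\tau$. This follows from line 8 if both trees are attached. If one is loose, it holds because then $a=c$. Likewise, leaves of two different trees of $\cF_*$ receive the value $c$. Thus, for each $a\in M\cup\{*\}$, the errors inside $W_a$ are exactly the errors of $\cF_a$. By induction, there are at most $11\gap(W_a)$ of them.

\smallskip
\emph{(ii) Pairs between $W_a$ and $W_b$, for distinct $a,b\in M$.} If both elements lie in attached trees, then $\tau$ takes the value predicted by the order in line 5. By Proposition~\ref{prop:order}, these pairs include at most seven times as many errors as gaps.

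Every other pair of this kind joins the leaf set $Y$ of a loose tree in $\cF_c$ to an element $w\in N$, and $\tau$ gives it the value $c$. Fix $Y$ and $w$, and put $b=\delta(pw)$. Let $n_b$, $n_c$ and $n_*$ be the numbers of $y\in Y$ for which $\delta(yw)$ equals $b$, $c$ and $*$, respectively. By Lemma~\ref{lem:coherent}, applied to $Y$ and $\{w\}$, no other value occurs and $\min\{n_b,n_c\}\leq n_*$. So there are $n_b$ errors between $Y$ and $w$. By \eqref{eq:far} and looseness,
\[
n_b\leq|Y\cap B|\leq2|Y\setminus B|\leq2(n_c+n_*).
\]
Whichever of $n_b$ and $n_c$ is the smaller, it follows that $n_b\leq4n_*$. In total, there are at most $7\cut(p)$ errors of kind (ii).

\smallskip
\emph{(iii) Pairs $zw$ with $z\in W_*$ and $w\in W_c\cup N$.} Let $g_*$ be the number of gaps of this kind. If $z$ lies in an attached tree or $w\in W_c$, then $\tau(zw)=\delta(pw)$. Such a pair is an error only if it is counted by $\mis(p)$.

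The other pairs join the leaf set $Y$ of a loose tree in $\cF_*$ to $N$, and $\tau$ gives them the value $c$. By \eqref{eq:far} and looseness, the number of errors between $Y$ and $N$ is at most
\[
|Y\cap B|\,|N|\leq2\,|Y\setminus B|\,|N| .
\]
Again by \eqref{eq:far}, each pair between $Y\setminus B$ and $N$ is a gap or is counted by $\mis(p)$. In total, there are at most $2\mis(p)+2g_*\leq4\cut(p)+2g_*$ errors of kind (iii).

\smallskip
The gaps of the three kinds are distinct. Hence $\cF$ has at most
\[
11\sum_{a\in M\cup\{*\}}\gap(W_a)+11\cut(p)+2g_*\leq11\gap(W)
\]
errors.
\end{proof}

We can now state the main algorithm and its guarantee.

\begin{algorithm}[ht]
\caption{\textsc{Tree-Fitting}}
\KwIn{A partial symbolic dissimilarity $\delta$ on $X$.}
\KwOut{A labelled tree $\cT$ on $X$ and a family $\cC$ of conflicts.}
apply \textsc{Erase-Conflicts} to $\delta$ to obtain $\delta'$ and $\cC$\;
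choose any $c\in M$, and compute $\cF=\textsc{Grow-Forest}(X,c)$ with respect to $\delta'$\;
\Return{$\cT=\langle c;\cF\rangle$ and $\cC$}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every partial symbolic dissimilarity $\delta$ on $X$, algorithm \textsc{Tree-Fitting} returns in time $O(n^4)$ a labelled tree $\cT$ and a family $\cC$ of pairwise disjoint small conflicts such that
\[
|\cC|\leq\opt(\delta)\leq\err(\delta,\cT)\leq144\,|\cC|+11\gap(\delta).
\]
\end{theorem}

\begin{proof}
An error of $\cT$ with respect to $\delta$ is either an erased pair or an error with respect to $\delta'$. By Proposition~\ref{prop:erase} and Theorem~\ref{thm:forest},
\[
\err(\delta,\cT)\leq12|\cC|+11\bigl(\gap(\delta)+12|\cC|\bigr)=144|\cC|+11\gap(\delta).
\]
The other two inequalities follow from the definitions.

We only make calls of \textsc{Grow-Forest} on nonempty sets. There are $n$ of them, since each element is the pivot of exactly one. Apart from its recursive calls, a call takes time $O(n^3+n^2q)$, where $q$ is the number of mixed pairs in line 5. The two elements of a mixed pair go to different recursive calls, so the values of $q$ sum to at most $\binom n2$. Together with Proposition~\ref{prop:erase}, this gives the running time.
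\end{proof}

\begin{corollary}\label{cor:main}
\textsc{Symbolic Ultrametric Editing}, and in particular \textsc{Cograph Editing}, has a deterministic polynomial-time $144$-approximation algorithm. Moreover, if $\nu(\delta)$ is the largest number of pairwise disjoint small conflicts of a symbolic dissimilarity $\delta$, then
\[
\nu(\delta)\leq\opt(\delta)\leq144\,\nu(\delta).
\]
\end{corollary}

The output is also close to the true relation, wherever the noise happens to lie.

\begin{corollary}
Suppose that $\delta$ arises from a symbolic ultrametric $\delta_0$ by altering $k$ values and erasing $g$ others. Then the tree $\cT$ returned by \textsc{Tree-Fitting} satisfies $\delta_\cT(xy)=\delta_0(xy)$ for all but at most $145k+12g$ pairs $xy$.
\end{corollary}

\begin{proof}
As $\opt(\delta)\leq k$, the tree has at most $144k+11g$ errors. Every other pair on which $\delta_\cT$ and $\delta_0$ differ was altered or erased.
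\end{proof}

\section{Respecting a species tree: The algorithm \textsc{Species-Fitting}}\label{sec:species}

In this section $M=\{0,1\}$, where $1$ stands for speciation and $0$ for duplication. Thus the edges of $\Gamma_0(Z)$ are the pairs of value $1$ in $Z$. We are also given a phylogenetic tree $S$, not necessarily binary, and a map $\sigma$ that assigns to each gene a leaf of $S$, its species. For nonempty $Y\subseteq X$, let $s(Y)$ be the lowest common ancestor of $\sigma(Y)$ in $S$. For a vertex $s$ of $S$, let $X_s$ be the set of genes whose species has $s$ as an ancestor. For a vertex $u$ of a labelled tree, let $L(u)$ be the set of leaves that have $u$ as an ancestor.

A labelled tree is \emph{$S$-consistent} if, for any two children $u,u'$ of a vertex labelled $1$, neither of $s(L(u))$ and $s(L(u'))$ is an ancestor of the other. Equivalently, orthologs belong to different species, and $S$ displays each triplet of distinct species that the gene tree displays with a speciation at its root (cf.\ \cite{LDE16,DLE17}). Let $\opt_S(\delta)$ be the least number of errors of an $S$-consistent labelled tree on $X$. In place of (P1)--(P3), we use the following properties.
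\begin{enumerate}
\item[(S1)] If $\sigma(x)=\sigma(y)$, then $\delta(xy)\neq1$.
\item[(S2)] If $\sigma(x)\neq\sigma(y)$, $s=s(\{x,y\})$, and $x$ and $y$ are joined by a path of length at most $5$ in $\Gamma_0(X_s)$, then $\delta(xy)\neq0$.
\end{enumerate}
The witness of a violation consists of $xy$ and, for (S2), the edges of the path. It has at most six pairs.

\begin{lemma}\label{lem:switness}
Each such witness contains an error of every $S$-consistent labelled tree on $X$.
\end{lemma}

\begin{proof}
Suppose that a labelled tree has no error in the witness. In the case of (S1), $x$ and $y$ lie below different children $u,u'$ of a vertex labelled $1$. Both $s(L(u))$ and $s(L(u'))$ are ancestors of $\sigma(x)$, so the tree is not $S$-consistent.

In the case of (S2), let $v$ be the lowest common ancestor of the vertices of the path. Some edge of the path joins leaves below different children of $v$, so $v$ is labelled $1$. Since $\delta(xy)=0$, the leaves $x$ and $y$ lie below the same child $u$ of $v$. Some vertex $z$ of the path lies below another child $u'$. Now $s(L(u))$ is an ancestor of $s$ and hence of $\sigma(z)$. As $s(L(u'))$ is an ancestor of $\sigma(z)$ too, the tree is not $S$-consistent.
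\end{proof}

Assume until Theorem~\ref{thm:species} that $\delta$ satisfies (S1) and (S2). We construct $0$-forests on the nonempty sets $X_s$, working from the leaves of $S$ to its root.

Let $s$ be an interior vertex of $S$, and suppose that we have $0$-forests for its children. We call the leaf sets of their trees \emph{pieces}, and we put two pieces in the same \emph{class} if they come from the same child. For pieces $Y,Z$ in different classes, let $\alpha$, $\beta$ and $\gamma$ be the proportions of the values $1$, $0$ and $*$ among the pairs between them. We call $Y$ and $Z$ \emph{linked} if $\alpha>5/6$, \emph{separated} if $\beta\geq1/2$, and \emph{unclear} otherwise.

\begin{lemma}\label{lem:types}
Let $Y$ and $Z$ be pieces in different classes.
\begin{enumerate}
\item[(i)] If they are linked, then $\beta\leq7\gamma$. If they are separated, then $\alpha\leq7\gamma$. If they are unclear, then $\gamma\geq1/26$.
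\item[(ii)] If they are joined by a path of at most three linked pairs of pieces, then they are not separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $z\in Z$. A path of length at most $4$ in $\Gamma_0(Y)$ from some $y$ with $\delta(yz)=1$ to some $y'$ with $\delta(y'z)=0$ would extend to a path from $z$ to $y'$ that violates (S2). The same holds with $Y$ and $Z$ exchanged. As both sets are $0$-tight, they are coherent, and Lemma~\ref{lem:sample} gives $\alpha(1-\alpha)+\beta(1-\beta)\leq6\gamma$. Since $\beta(1-\beta)\geq\alpha\beta\geq\alpha(1-\alpha)-\gamma$, we obtain
\[
2\alpha\beta\leq2\alpha(1-\alpha)\leq7\gamma .
\]
This implies the first two assertions. If $Y$ and $Z$ are unclear and $\gamma<1/3$, then $1/6<\alpha\leq5/6$. Hence $7\gamma\geq10/36$, and so $\gamma\geq1/26$.

(ii) Suppose that $Y$ and $Z$ are separated, and choose an element from each piece of the path independently and uniformly. The probability that some two consecutive elements do not have value $1$, or that the two end elements do not have value $0$, is less than $3\cdot\frac16+\frac12=1$. So some choice violates (S2).
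\end{proof}

Let $\cY$ be a nonempty family of pieces. For $P\in\cY$, the \emph{cluster} $C(P)\subseteq\cY$ consists of $P$, the members of $\cY$ linked to $P$, and those members of $\cY$ in the class of $P$ that are linked to one of the latter. Note that $Z\in C(P)$ if and only if $P\in C(Z)$. Give a pair of pieces $\{Y,Z\}$ the \emph{weight} $|Y||Z|$. Let $f(P)$ be the total weight of the linked pairs between $C(P)$ and $\cY\setminus C(P)$, and let $h(P)$ be the total weight of the unclear pairs inside $C(P)$.

\begin{lemma}\label{lem:cluster}
For every $P\in\cY$, no two members of $C(P)$ are separated, and the union of $C(P)$ is $0$-tight. Moreover, some $P\in\cY$ satisfies $f(P)\leq2h(P)$.
\end{lemma}

\begin{proof}
Of two members of $C(P)$ from different classes, at most one is in the class of $P$. They are therefore joined by a path of at most three linked pairs, and Lemma~\ref{lem:types}(ii) applies.

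Let $U$ be the union of $C(P)$. If $C(P)=\{P\}$, then $U$ is $0$-tight by assumption. Otherwise, call an element of a piece $Y\in\cY$ linked to $P$ \emph{heavy} if it is adjacent in $\Gamma_0(U)$ to more than half of $P$. More than two thirds of each such $Y$ is heavy, as less than a sixth of the pairs between $Y$ and $P$ are non-edges. Let $K$ consist of the heavy elements and their neighbours in $\Gamma_0(U)$. Any two heavy elements have a common neighbour in $P$, so any two elements of $K$ have distance at most $4$. Each piece $Z\in C(P)$ in the class of $P$, including $P$ itself, is linked to some $Y\in\cY$ that is linked to $P$. No edge joins $Z\setminus K$ to a heavy element of $Y$. Therefore $|Z\setminus K|\cdot\frac23|Y|\leq\frac16|Z||Y|$, that is, $|Z\setminus K|\leq|Z|/4$. By Lemma~\ref{lem:glue}, $U$ is $0$-tight.

For the last assertion, let $Z\in C(P)$ be linked to $Y\in\cY\setminus C(P)$. Then $Y$ is not in the class of $P$, since otherwise $Z$ would be linked to $P$ and $Y$ would lie in $C(P)$. Also, $Y$ is not linked to $P$, and by Lemma~\ref{lem:types}(ii) it is not separated from $P$. Thus $\{P,Y\}$ is an unclear pair, and it lies inside $C(Z)$. Each choice of $Z$ and $\{P,Y\}$ arises from at most two triples $(P,Z,Y)$. Counting triples with weight $|P||Z||Y|$ gives
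\[
\sum_{P\in\cY}|P|\,f(P)\leq2\sum_{Z\in\cY}|Z|\,h(Z),
\]
and the assertion follows.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{Species-Fitting}}
\KwIn{A partial symbolic dissimilarity $\delta$ on $X$ with $M=\{0,1\}$, a species tree $S$, and a map $\sigma$.}
\KwOut{An $S$-consistent labelled tree on $X$.}
as long as (S1) or (S2) is violated, erase the witness of a violation\;
for each leaf $s$ of $S$, let $\cF_s$ consist of the one-leaf trees on the elements of $X_s$\;
\ForEach{interior vertex $s$ of $S$, taking children before parents}{
let $\cY$ be the family of pieces given by the children of $s$, and set $\cF_s=\emptyset$\;
\While{$\cY\neq\emptyset$}{
choose $P\in\cY$ with $f(P)\leq2h(P)$, both computed in the current $\cY$\;
for each class that meets $C(P)$, form $\langle0;\mathcal G\rangle$, where $\mathcal G$ consists of the trees on the pieces of $C(P)$ in that class\;
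add $\langle1;\mathcal H\rangle$ to $\cF_s$, where $\mathcal H$ consists of the trees formed in line 7\;
remove $C(P)$ from $\cY$\;
}
}
\Return{$\langle0;\cF_\rho\rangle$, where $\rho$ is the root of $S$}\;
\end{algorithm}

\begin{theorem}\label{thm:species}
For every partial symbolic dissimilarity $\delta$ with $M=\{0,1\}$, algorithm \textsc{Species-Fitting} returns in polynomial time an $S$-consistent labelled tree $\cT$ with
\[
\err(\delta,\cT)\leq474\opt_S(\delta)+78\gap(\delta).
\]
\end{theorem}

\begin{proof}
Violations of (S2) can be found by breadth-first search, and all other steps clearly take polynomial time. Each vertex labelled $1$ is created in line 8, where its children have leaf sets inside the sets $X_{s'}$ of distinct children $s'$ of $s$. So $\cT$ is $S$-consistent.

Let $\delta'$ be the map left by line 1. We claim that, with respect to $\delta'$, each nonempty $\cF_s$ is a $0$-forest on $X_s$ with at most $78\gap(X_s)$ errors. For a leaf $s$, this follows from (S1). Let $s$ be an interior vertex whose children satisfy the claim. By Lemma~\ref{lem:cluster}, line 6 can always be carried out and $\cF_s$ is a $0$-forest. Genes in different pieces of one class receive the value $0$ in $\langle0;\cF_s\rangle$, so the errors within a class are those of the forest of the corresponding child. Genes from different classes receive the value $1$ exactly if their pieces are in the same chosen cluster.

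Let $\omega$ be the total weight of all unclear pairs of pieces at $s$. These pairs account for at most $\omega$ errors. By line 6, the linked pairs whose pieces are in different chosen clusters account for at most $2\omega$ errors. By Lemma~\ref{lem:types}(i), $3\omega$ is at most $78$ times the number of gaps between unclear pairs of pieces. Every other pair $\{Y,Z\}$ from different classes is either linked and inside a chosen cluster, or separated and hence not inside one. By Lemma~\ref{lem:types}(i), it accounts for at most $7\gap(Y,Z)$ errors. This proves the claim.

If line 1 erases $k$ witnesses, then $k\leq\opt_S(\delta)$ by Lemma~\ref{lem:switness}, since they are pairwise disjoint. Finally,
\[
\err(\delta,\cT)\leq6k+78\bigl(\gap(\delta)+6k\bigr)=474k+78\gap(\delta).\qedhere
\]
\end{proof}

\section{Limits of approximability}\label{sec:hard}

We now show that a constant ratio is the best type of guarantee available. For cographs, the reduction passes through \emph{star forests}, that is, disjoint unions of stars, where a single vertex counts as a star. Deleting edges to obtain a star forest is known to be APX-hard \cite{D18}.

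\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time approximation scheme for \textsc{Cograph Editing}. The same holds for finding an $S$-consistent tree with fewest errors, even if there are no gaps.
\end{theorem}

\begin{proof}
If $S$ is a star and $\sigma$ is injective, then a labelled tree is $S$-consistent exactly if all children of vertices labelled $1$ are leaves. The graphs induced by such trees are the disjoint unions of cliques. So the second problem contains correlation clustering on complete graphs, for which minimizing disagreements is APX-hard \cite{CGW05}.

For the first problem, let $G=(V,E)$ have maximum degree at most $3$ and no cycle of length at most $10$. We claim that any cograph $H$ on $V$ can be converted in polynomial time into a spanning star forest of $G$ that differs from $G$ in no more pairs than $H$ does. We use induction on $k=|V|$. For $k\geq2$, there is a partition $V=A\cup B$ with $1\leq|A|\leq|B|$ such that $H$ contains none or all of the pairs between $A$ and $B$. If it contains none, apply induction to both parts. If it contains all and $|B|\geq6$, then at most $3|A|\leq|A||B|/2$ of these pairs are edges of $G$. Removing them all from $H$ does not increase the cost, and we are in the previous case.

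Otherwise $H$ contains all these pairs and $k\leq10$, so $G$ is a forest. If $|A|\geq2$, then $H$ has at least $|A||B|-(k-1)\geq k-3$ edges outside $G$. Deleting at most $k-3$ edges of $G$ leaves at most two, and these form a star forest. If $A=\{v\}$, take the star forest of $G-v$ given by induction, remove its edges that meet a neighbour of $v$, and add all edges of $G$ at $v$. As $G$ is a forest, each removed edge contains a non-neighbour of $v$, and these non-neighbours are distinct. Since $H$ adds an edge from $v$ to each of them, the claim follows.

Star forests are cographs, and the least number of stars in a spanning star forest of $G$ is the domination number $\gamma(G)$. So the optimal cost for $G$ is $|E|-|V|+\gamma(G)$.

Finding a minimum dominating set is APX-hard for graphs $G_0$ of maximum degree $3$ \cite{AK00}. Let $G_0$ have $n_0$ vertices and $m_0$ edges, and obtain $G$ by subdividing each edge three times. Replacing an edge $uv$ by a path $u,x,y,z,v$ raises the domination number by exactly one. Indeed, a dominating set of the old graph is extended by $z$ if it contains $u$, by $x$ if it contains $v$ but not $u$, and by $y$ otherwise. Conversely, a dominating set of the new graph meets $\{x,y,z\}$. If it has one element there, drop that element, and if it has more, replace them by $u$. The optimal cost for $G$ is therefore
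\[
2m_0-n_0+\gamma(G_0)\leq2n_0+\gamma(G_0)\leq9\gamma(G_0),
\]
where we used $\gamma(G_0)\geq n_0/4$. By the conversions above, a $(1+\varepsilon)$-approximate solution for $G$ yields a dominating set of $G_0$ of size at most $(1+9\varepsilon)\gamma(G_0)$.
\end{proof}

It matters in Theorem~\ref{thm:species} that $S$ is given. To see this, take a set of rooted triplets of species. For each triplet $ab|c$, create new genes $x,y,z$ in species $a,b,c$, and put $\delta(xz)=\delta(yz)=1$. Give all other pairs the value $0$. An $S$-consistent tree has an error among these three genes if $S$ does not display $ab|c$, and one error for each such triplet suffices. So minimizing $\opt_S(\delta)$ over all $S$ contains the minimum rooted triplet inconsistency problem, which has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$ \cite{BGJ10}.

\section{Conclusion}\label{sec:conclusion}

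We have shown that an orthology relation can be corrected in polynomial time at a cost within a constant factor of the optimum, with or without a prescribed species tree. The algorithms also produce lower bounds that are easy to check. These bear on the choice between trees and networks raised in \cite{HS16}: if a relation has $k$ disjoint conflicts, then no treelike history explains it with fewer than $k$ wrongly estimated pairs, and by Corollary~\ref{cor:main} such evidence always exists up to a constant factor.

Several questions remain. The constants $144$ and $474$ come from a simple worst-case analysis, and linear programming might lower them considerably. Our algorithms change values in both directions, so they do not decide whether {\sc Cograph Deletion} has a constant-factor approximation. They also count errors on pairs, whereas for the symbolic $3$-dissimilarities of \cite{HS16} one would count triples too.

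Finally, can a closest relation represented by a level-1 network be approximated within a constant factor? Our recursion does not apply directly, since the branches seen from a pivot on the side of a cycle need not be related to each other by single symbols. An analogue of Theorem~\ref{thm:forest} for such networks would give a version of the {\sc Network-Popping} algorithm of \cite{HS16} that tolerates noise.

\end{document}
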